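\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\uno}{\mathbf 1}

\begin{document}

\title[Constant-normal sets: a short proof]{Constant-normal sets in Carnot groups:
a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellettini and Le Donne proved that the density points of a constant-normal set in a
Carnot group form a regularly open, contractible set with a cone property. We give a
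short, self-contained proof of the strong form of their theorem. It rests on two
formulas. First, one application of Tonelli's theorem expresses the set of density
points as a union of translates of an open semigroup, with no intermediate
representative and no differentiation theorem. Second, a single homotopy contracts
this set, its complement, and the semigroup. As a by-product, we confirm their
expectation that the set is homeomorphic to an open ball.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Blowing up a set of finite perimeter in a Carnot group at a point of its reduced
boundary produces sets with constant normal. In step $2$ these are half-spaces
\cite{FSSC}. In higher step they can be much less regular, and their study is part of
the rectifiability problem; see \cite{DLMV} and the recent preprint \cite{Verzellesi}.
The aim of this paper is to simplify the proof of the following result, which holds in
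every step.

\begin{theorem}[{Bellettini and Le Donne, \cite[Theorem 1.1]{BLD}}]\label{thm:main}
Up to a null set, every constant-normal set of positive measure in a Carnot group is
regularly open, is contractible, and has a cone property.
\end{theorem}

We shall prove the stronger form given in \cite[Section 2.7]{BLD}, which requires some
terminology. Let $\G$ be a Carnot group with first layer $V_1$, dilations $\delta_t$,
left-invariant Carnot distance $\rho$, and Haar measure $\vol$; see \cite{Primer}. Let
$W$ be a \emph{horizontal half-space}, that is, a closed half-space of $V_1$ bounded by
a hyperplane through $0$. A measurable set $E\subseteq\G$ has \emph{constant normal with
respect to $W$} if $X\uno_E\geq0$ as a distribution for each left-invariant vector field
$X\in W$. Explicitly,
\begin{equation}\label{eq:normal}
 \int_E Xu(p)\dd p\leq0
 \qquad\text{for all $X\in W$ and all $u\in C_c^\infty(\G)$ with $u\geq0$},
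\end{equation}
where integrals are taken with respect to $\vol$. A \emph{representative} of $E$ is a
set that differs from $E$ by a null set. The \emph{Carnot-Lebesgue representative} is
\[
 \tilde E:=\Big\{p\in\G:\
 \lim_{r\to0^+}\frac{\vol(E\cap B(p,r))}{\vol(B(p,r))}=1\Big\},
\]
where $B(p,r)$ is the open ball for $\rho$. A set $F$ is \emph{regularly open} if
$F=\Int(\Cl(F))$. A \emph{cone} is a nonempty set $C\subseteq\G$ invariant under all
$\delta_t$ with $t>0$, and $F$ has the \emph{$C$-cone property} if $FC\subseteq F$.
Finally, $S_W$ is the semigroup of all finite products of elements of $\exp(W)$.

\begin{theorem}[Bellettini and Le Donne]\label{thm:strong}
Let $E\subseteq\G$ have constant normal with respect to $W$. Then $S_W$ is a cone with
nonempty interior, and $\tilde E$ is a regularly open representative of $E$ with the
$\Cl(S_W)$-cone property. Each of the sets $\tilde E$ and $\G\setminus\tilde E$ is
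contractible, unless it is empty.
\end{theorem}

The last proviso, which is tacit in \cite{BLD}, only concerns the cases where $E$ or
its complement is null.

The original proof changes representative twice. It first takes the Lebesgue
representative for an auxiliary right-invariant distance, so that inclusions valid
almost everywhere become true inclusions. It then passes to $\tilde E$, and three
lemmas give openness, the passage from the open cone to its closure, and regular
openness. We replace this chain by the formula
\begin{equation}\label{eq:formula}
 \tilde E=AC,\qquad\text{where}\quad A:=\{q\in\G:\ \vol(qC\setminus E)=0\}
\end{equation}
and $C=\Int(S_W)$. Its proof exchanges two integrals and works with $E$ itself.
Openness and the closed-cone property of $\tilde E$ are then inherited from the factor
$C$, and regular openness comes out of the same argument as the formula. Neither a
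second distance nor the Lebesgue differentiation theorem is needed. For
contractibility, \cite{BLD} uses two homotopies in two stages each, one for sets with a
cone property and one for semigroups. Here both are replaced by the single formula
\eqref{eq:homotopy}, built from the distance to the set that is being contracted.

Several ingredients are not new. From \cite{BLD} we take the semigroup $S_W$, the use of
the reversed cone $pC^{-1}$ at points outside the set, and the idea of rescaling a ball
inside the cone. Lemmas~\ref{lem:monotone} and~\ref{lem:semigroup} are standard and
have counterparts there; we prove them so that no part of the work is left to a
citation. The exchange of integrals is the one behind the Steinhaus--Weil theorem
\cite{Weil}, and arguments of Fubini type were applied to monotone sets by Cheeger and
Kleiner \cite[Section 5]{CK} and by Rigot \cite[Section 4]{Rigot}.

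Two later papers overlap with Theorem~\ref{thm:strong}. The closest statement to
\eqref{eq:formula} that we know is due to Don, Le Donne, Moisala, and Vittone
\cite[Lemma 3.5]{DLMV}. In our notation, it says that the points of positive upper
density of $E$ lie in $A$, and its proof uses Lebesgue's theorem for the right-invariant
distance. Rigot \cite[Theorems 1.2 and 1.3]{Rigot} obtains regular openness for the
larger class of monotone sets, from a kinematic formula and density estimates for
perimeter minimizers. That approach does not give the cone property.

Section~\ref{sec:proof} contains the whole proof. In Section~\ref{sec:ball} we add that
$\tilde E$, if nonempty, is diffeomorphic to a Euclidean space.

\section{Semigroups, representatives, and contractibility}\label{sec:proof}

We first check that right translations by $S_W$ map $E$ into itself up to null sets,
and that $S_W$ has interior. We then prove formula \eqref{eq:formula} and write down the
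homotopy.

Only the following facts about $\G$ are used. The layer $V_1$ generates the Lie
algebra. The measure $\vol$ is left- and right-invariant. The distance $\rho$ induces the
topology of $\G$. Each $\delta_t$, for $t>0$, is an automorphism that multiplies $V_1$
and $\rho$ by $t$, and $\vol$ by a constant. With $\delta_0\equiv1_\G$, the map
$(t,p)\mapsto\delta_t(p)$ is continuous on $[0,\infty)\times\G$. We write
$B_r:=B(1_\G,r)$, so that $B_r=\delta_r(B_1)$ and $B(p,r)=pB_r$.

\subsection{Monotone directions}

\begin{lemma}[{cf.\ \cite[Proposition 2.8]{BLD}}]\label{lem:monotone}
If $E$ has constant normal with respect to $W$, then $\vol(Es\setminus E)=0$ for every
$s\in S_W$.
\end{lemma}

\begin{proof}
Take $X$ and $u$ as in \eqref{eq:normal}, and set $u_t(p):=u(p\exp(tX))$. These are
nonnegative test functions and $\partial_tu_t=Xu_t$. By \eqref{eq:normal}, the function
$t\mapsto\int_Eu_t$ is nonincreasing. Hence
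\[
 \int_{E\exp(X)}u=\int_Eu_1\leq\int_Eu .
\]
Since $u$ is arbitrary, the claim holds for $s=\exp(X)$. It passes to products because
$Ess'\setminus E\subseteq(Es\setminus E)s'\cup(Es'\setminus E)$.
\end{proof}

\subsection{The semigroup}

The argument for the interior is Krener's \cite{Krener}; see also
\cite[Theorem 8.1]{AS} and \cite[Section 2.5]{BLD}.

\begin{lemma}\label{lem:semigroup}
The sets $S_W$ and $C:=\Int(S_W)$ are cones; in particular, $C\neq\emptyset$.
Moreover, $C\cdot\Cl(S_W)\subseteq C$.
\end{lemma}

\begin{proof}
Dilations preserve $\exp(W)$, hence $S_W$ and $C$. Among the nonempty smooth
submanifolds of $\G$ contained in $S_W$, points included, choose one, $M$, of largest
dimension. Every $X\in W$ is tangent to $M$ at every $p\in M$. Otherwise
$(q,t)\mapsto q\exp(tX)$ would embed a neighborhood of $(p,0)$ in $M\times\R$ into $\G$,
and the part with $t>0$ would give a submanifold of larger dimension inside $S_W$.
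Tangency is preserved by linear combinations and brackets, and $W$ spans $V_1$. Thus all
left-invariant fields are tangent to $M$, so $M$ is open and $C\neq\emptyset$.

If $c\in C$ and $s\in\Cl(S_W)$, then the neighborhood $C^{-1}cs$ of $s$ meets $S_W$,
that is, $cs\in CS_W$. The set $CS_W$ is open and contained in $S_W$, so it lies in $C$.
\end{proof}

\subsection{A formula for the Carnot-Lebesgue representative}

In Lemma~\ref{lem:monotone} the exceptional null set depends on $s$. Instead of
removing all these sets by a change of representative, we integrate over $s$.

\begin{proposition}\label{prop:formula}
Let $C$ be an open cone with $CC\subseteq C$, and let $E$ be a measurable set with
$\vol(Ec\setminus E)=0$ for every $c\in C$. Then \eqref{eq:formula} holds, and
$\tilde E$ is a regularly open representative of $E$.
\end{proposition}

\begin{proof}
Changing $E$ by a null set affects neither $A$ nor $\tilde E$, so we assume that $E$ is
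Borel. By Tonelli's theorem and the invariance of $\vol$,
\[
 \int_E\vol(qC\setminus E)\dd q
 =\int_E\int_C\uno_{\G\setminus E}(qc)\dd c\dd q
 =\int_C\vol(Ec\setminus E)\dd c=0 .
\]
Therefore $\vol(E\setminus A)=0$.

Set $U:=AC$, so that $UC\subseteq U$. The set $U$ is the union of the open sets $qC$
with $q\in A$, and hence of countably many of them. Thus $U$ is open and
$\vol(U\setminus E)=0$. In particular, $U\subseteq\tilde E$ and $U\subseteq\Int(\Cl(U))$.

Now let $p\notin U$. Since $(A\cup U)C\subseteq U$, the open set $pC^{-1}$ meets neither
$A$ nor $U$. So it meets $E$ in a null set, and it does not meet $\Cl(U)$. On the other
hand, as $C^{-1}$ is an open cone,
\[
 \frac{\vol(pC^{-1}\cap B(p,r))}{\vol(B(p,r))}
 =\frac{\vol(C^{-1}\cap B_1)}{\vol(B_1)}>0\qquad\text{for all }r>0 .
\]
Hence $p\notin\tilde E$ and $p\notin\Int(\Cl(U))$. This proves that
$\tilde E=U=\Int(\Cl(U))$.

It remains to see that $\vol(E\setminus U)=0$. Fix $c\in C$. For $t>0$ we have
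$A\delta_t(c)\subseteq U$, so $\uno_{E\delta_t(c)}\leq\uno_U$ almost everywhere.
Translations are continuous in $L^1_{\rm loc}$, so letting $t\to0$ gives
$\uno_E\leq\uno_U$ almost everywhere.
\end{proof}

\subsection{Contractibility}

The dilations contract $\G$, but they may move a point out of a given set $F$. We push
the point back along the cone, at a scale larger than its distance from $F$.

\begin{lemma}\label{lem:contractible}
If $D$ is an open cone, then every nonempty set $F\subseteq\G$ with $FD\subseteq F$ is
contractible.
\end{lemma}

\begin{proof}
Choose $c_0\in D$ and $\epsilon>0$ with $B_\epsilon c_0\subseteq D$, and set
$c:=\delta_{1/\epsilon}(c_0)$. Applying $\delta_{r/\epsilon}$, we get
\begin{equation}\label{eq:ball}
 B_r\,\delta_r(c)\subseteq D\qquad\text{for all }r>0 .
\end{equation}
If $y\in\G$ and $r>\rho(y,F)$, then $y\in FB_r$, and so $y\,\delta_r(c)\in FD\subseteq F$.
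Consequently, the continuous map
\begin{equation}\label{eq:homotopy}
 H(x,t):=y\,\delta_{t+\rho(y,F)}(c),\qquad y:=\delta_{1-t}(x),
 \qquad (x,t)\in F\times[0,1],
\end{equation}
takes values in $F$ for $t>0$. Moreover, $H(x,0)=x$, while
$H(x,1)=\delta_{1+\rho(1_\G,F)}(c)$ does not depend on $x$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:strong}}

\begin{proof}[Proof of Theorem~\ref{thm:strong}, which contains Theorem~\ref{thm:main}]
Lemma~\ref{lem:semigroup} gives the claim on $S_W$. By Lemmas~\ref{lem:monotone}
and~\ref{lem:semigroup}, Proposition~\ref{prop:formula} applies to $C=\Int(S_W)$. So
$\tilde E=AC$ is a regularly open representative of $E$, and
\[
 \tilde E\cdot\Cl(S_W)=A\cdot C\cdot\Cl(S_W)\subseteq AC=\tilde E .
\]
In particular $\tilde EC\subseteq\tilde E$, which is equivalent to
$(\G\setminus\tilde E)C^{-1}\subseteq\G\setminus\tilde E$. We conclude by
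Lemma~\ref{lem:contractible}, with $D=C$ and with $D=C^{-1}$.
\end{proof}

\begin{remark}
The companion results \cite[Theorems 1.6 and 1.7]{BLD} follow as well. First, a set $E$
with $E\exp(W)\subseteq E$ has the cone property for the open cone $\Int(S_W)$. This
cone and $S_W$ are contractible by Lemma~\ref{lem:contractible} with $D=\Int(S_W)$.
Second, let $E$ be a measurable set with the cone property for an arbitrary open cone
$D$. Then Proposition~\ref{prop:formula} applies to $C:=\bigcup_{k\geq1}D^k$. As above,
$\tilde E$ is regularly open, and $\tilde E$ and its complement are contractible when
nonempty.
\end{remark}

\section{A consequence on the topological type}\label{sec:ball}

In \cite[Section 2.4]{BLD}, Bellettini and Le Donne expect that the interior of a set
as in Lemma~\ref{lem:contractible} is homeomorphic to an open ball, and they propose to
study its connectivity at infinity. One can instead combine \eqref{eq:ball} with a
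theorem of Brown \cite{Brown} and Stallings, in the form stated in
\cite[Lemma 3]{Milnor}: \emph{a paracompact smooth manifold is diffeomorphic to $\R^n$ if
each of its compact subsets lies in an open subset diffeomorphic to $\R^n$.}

\begin{proposition}
Let $n$ be the topological dimension of $\G$. If $D$ is an open cone and $F\subseteq\G$
is a nonempty set with $FD\subseteq F$, then $\Int(F)$ is diffeomorphic to $\R^n$. In
particular, so is $\tilde E$ for every constant-normal set $E$ of positive measure.
\end{proposition}

\begin{proof}
Set $U:=\Int(F)$. The open set $FD$ lies in $U$, so $U\neq\emptyset$ and
$UD\subseteq U$. After a left translation we have $1_\G\in U$, and hence $D\subseteq U$.
Let $K\subseteq U$ be compact. Choose an open Euclidean ball $\Omega\supseteq K$ in
exponential coordinates, and $R>0$ with $\Omega\subseteq B_R$. With $c\in D$ as in
\eqref{eq:ball}, set $\gamma(t):=\delta_t(c)$. Then $\Omega\gamma(R)\subseteq D\subseteq U$.

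The curve $\gamma$ is polynomial in exponential coordinates, hence smooth on $[0,R]$.
Let $Y_t$ be the left-invariant field with $Y_t(\gamma(t))=\gamma'(t)$. The integral
curves of this time-dependent field are $t\mapsto x\gamma(t)$. Take
$\chi\in C_c^\infty(U)$ equal to $1$ on the compact set $K\gamma([0,R])\subseteq U$. The
flow of $\chi Y_t$ from time $0$ to time $R$ is a diffeomorphism $h$ of $U$, and
$h(x)=x\gamma(R)$ for $x\in K$. Thus $K$ lies in $h^{-1}(\Omega\gamma(R))$, an open
subset of $U$ diffeomorphic to $\R^n$, and the Brown--Stallings theorem applies.
\end{proof}

\begin{thebibliography}{DLMV22}

\bibitem[AS04]{AS}
A.~A. Agrachev and Yu.~L. Sachkov, \emph{Control theory from the geometric viewpoint},
Encyclopaedia of Mathematical Sciences, vol.~87, Springer, Berlin, 2004.

\bibitem[BL21]{BLD}
C.~Bellettini and E.~Le~Donne, \emph{Sets with constant normal in Carnot groups:
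properties and examples}, Comment. Math. Helv. \textbf{96} (2021), 149--198. Numbering
refers to arXiv:1910.12117.

\bibitem[Bro61]{Brown}
M.~Brown, \emph{The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer.
Math. Soc. \textbf{12} (1961), 812--814.

\bibitem[CK10]{CK}
J.~Cheeger and B.~Kleiner, \emph{Metric differentiation, monotonicity and maps to
$L^1$}, Invent. Math. \textbf{182} (2010), 335--370.

\bibitem[DLMV19]{DLMV}
S.~Don, E.~Le~Donne, T.~Moisala, and D.~Vittone, \emph{A rectifiability result for
finite-perimeter sets in Carnot groups}, arXiv:1912.00493.

\bibitem[FSSC03]{FSSC}
B.~Franchi, R.~Serapioni, and F.~Serra~Cassano, \emph{On the structure of finite
perimeter sets in step 2 Carnot groups}, J. Geom. Anal. \textbf{13} (2003), 421--466.

\bibitem[Kre74]{Krener}
A.~J. Krener, \emph{A generalization of Chow's theorem and the bang-bang theorem to
nonlinear control problems}, SIAM J. Control \textbf{12} (1974), 43--52.

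\bibitem[LD17]{Primer}
E.~Le~Donne, \emph{A primer on Carnot groups: homogenous groups,
Carnot-Carath\'eodory spaces, and regularity of their isometries}, Anal. Geom. Metr.
Spaces \textbf{5} (2017), 116--137.

\bibitem[Mil64]{Milnor}
J.~Milnor, \emph{Differential topology}, Lectures on Modern Mathematics, Vol.~II
(T.~L. Saaty, ed.), Wiley, New York, 1964, pp.~165--183.

\bibitem[Rig22]{Rigot}
S.~Rigot, \emph{Monotone sets and local minimizers for the perimeter in Carnot groups},
arXiv:2206.03094.

\bibitem[Ver26]{Verzellesi}
S.~Verzellesi, \emph{Blow-ups and rectifiability of sets of finite perimeter in Carnot
groups}, arXiv:2612.39469.

\bibitem[Wei40]{Weil}
A.~Weil, \emph{L'int\'egration dans les groupes topologiques et ses applications},
Hermann, Paris, 1940.

\end{thebibliography}

\end{document}
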